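\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Exact shrinking target laws for interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider an irrational rotation $R_\alpha$ of the circle. Whether a typical orbit keeps visiting a shrinking ball depends both on the radii and on the arithmetic of $\alpha$. Completing work of Kurzweil \cite{kurz}, Fuchs and Kim found the exact rule. We write $\|\cdot\|$ for the distance to $\mathbb Z$.

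\begin{thm*}[Fuchs--Kim \cite{FK}]
Let $r_n>0$ be non-increasing. Almost every $x$ satisfies $\|R_\alpha^nx\|<r_n$ for infinitely many $n$ if and only if
\[\sum_{n\ge1}\min\Big\{r_n,\ \min_{1\le j\le n}\|j\alpha\|\Big\}=\infty.\]
\end{thm*}

What replaces this rule for an interval exchange transformation (IET), and how many visits are there? Chaika \cite{chaika} and Chaika and Constantine \cite{CC} answered these questions under genericity or Diophantine assumptions. We give a necessary and sufficient condition with no such assumption, and a counting theorem that applies to every minimal IET.

Let $T$ exchange $d$ intervals of $[0,1)$. Lebesgue measure is denoted by $m$, or by $|\cdot|$ for intervals, and ergodicity refers to $m$. A \emph{target} is a sequence $B_1\supset B_2\supset\cdots$ of intervals of positive length. Put
\[H_N(x)=\sum_{n=1}^N\chi_{B_n}(T^nx),\qquad \Psi(N)=\sum_{n=1}^N|B_n|.\]
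The target is \emph{divergent} if $\Psi(N)\to\infty$. It is \emph{hit} if $H_N\to\infty$ almost everywhere, and it is \emph{strong Borel--Cantelli} if it is divergent and $H_N/\Psi(N)\to1$ almost everywhere. When $T$ is ergodic, the set where $H_N\to\infty$ is null or conull. Our main result decides which.

\begin{thm}\label{thm:law}
Let $T$ be an ergodic IET and let $B_n=[0,r_n)$, where $r_n\downarrow0$. This target is hit if and only if
\begin{equation}\label{eq:series}
\sum_{k\in\mathbb N\setminus S}\ \sum_{n=1}^{q_k}|B_n\cap\Delta_k|=\infty\qquad\text{for every trap $S$ of $T$.}
\end{equation}
\end{thm}

The notation comes from Rauzy--Veech induction, which is recalled in Section \ref{sec:setup}. Step $k\in\mathbb N=\{1,2,\dots\}$ removes an interval $\Delta_k$, of length $w_k$, from the inducing interval. It also creates a tower, labelled $k$, by stacking pieces of width $w_k$ of two older towers $a_k$ and $b_k$. The heights satisfy $h_k=h_{a_k}+h_{b_k}$, and we put $q_k=\min\{h_{a_k},h_{b_k}\}$. A set $S\subset\mathbb N$, possibly finite or empty, is a \emph{trap} if
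\[w_kh_k\to0\text{ along }S\qquad\text{and}\qquad L(S):=\sum_{k\in\mathbb N\setminus S}\ \sum_{j\in\{a_k,b_k\}\cap S}w_kh_j<\infty.\]
Thus the towers of a trap become small, and only a finite total mass leaks out of them. The traps do not depend on the radii.

For a rotation, the traps can be ignored and \eqref{eq:series} is the Fuchs--Kim condition (Remark \ref{rem:rotation}). In genus two they cannot be ignored, even for a typical IET (Proposition \ref{prop:needed}).

The position of the target is only a normalization. If $B_n$ shrinks to $a$, then it is hit exactly when its part on one side of $a$ is hit, and conjugation by $x\mapsto\pm(x-a)\bmod1$ moves that part to $0$. Ergodicity is not a real restriction either. Off the periodic points, $m$ is a finite combination of non-atomic ergodic measures, and the distribution function of each one turns $T$ into an ergodic IET.

We turn to counting. Let $\cP$ be the partition into the exchanged intervals and let $\cP_n=\bigvee_{j=0}^{n-1}T^{-j}\cP$. Let $e_T(n)$ be the length of the shortest atom of $\cP_n$.

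\begin{thm}\label{thm:count}
There is an absolute constant $C$ such that, for every minimal exchange $T$ of $d$ intervals and every target,
\begin{equation}\label{eq:var}
\Var(H_N)\le Cd\,\Phi(N),\qquad\text{where}\quad\Phi(N)=\sum_{n=1}^N\Big(|B_n|+\frac{|B_n|^2}{e_T(2n)}\Big).
\end{equation}
Consequently the following hold for every divergent target.
\begin{enumerate}
\item $H_N(x)=\Psi(N)+O\big(\Phi(N)^{1/2}\log^{3/2+\epsilon}\Phi(N)\big)$ for every $\epsilon>0$ and almost every $x$.
\item If $\sum_n\frac{|B_n|^2}{e_T(2n)\Psi(n)^2}<\infty$, the target is strong Borel--Cantelli.
\item If $\sum_n\min\{|B_n|,e_T(n)\}=\infty$, the target is hit.
\end{enumerate}
\end{thm}

A divergent target is called \emph{Khinchin} if $n|B_n|$ is non-increasing.

\begin{cor}\label{cor:khinchin}
\textup{(1)} If $T$ is minimal and
\begin{equation}\label{eq:dio}
\sum_{n\ge2}\frac1{n^2(\log n)^2\,e_T(n)}<\infty,
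\end{equation}
then every Khinchin target is strong Borel--Cantelli.

\textup{(2)} For almost every IET with irreducible permutation, every Khinchin target satisfies
\[H_N(x)=\Psi(N)+O\big(\Psi(N)^{1/2}\log^{3+\epsilon}\Psi(N)\big)\]
for every $\epsilon>0$ and almost every $x$. On any translation surface, the same holds for the return map to a given segment in almost every direction.
\end{cor}

The main theorem of \cite{CC} reaches the conclusion of part (1), without an error term, under three Diophantine conditions. The first and third of these already imply \eqref{eq:dio} (Remark \ref{rem:compare}).

Finally, Kurzweil proved that a rotation hits all divergent targets exactly when it is badly approximable. For IETs this theorem splits into two different ones.

\begin{thm}\label{thm:all}
Let $T$ be an IET.
\begin{enumerate}
\item Every divergent target is hit if and only if $T$ is ergodic and there is $c>0$ with the following property: in every interval $J$, the points whose return time to $J$ is at least $c/|J|$ have measure at least $c|J|$.
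\item Every divergent target is strong Borel--Cantelli if and only if there is $C_0$ such that, for every interval $J$, each orbit segment with at least $C_0/|J|$ points meets $J$. In that case there is $\delta>0$ such that every divergent target satisfies $H_N(x)=\Psi(N)+O(\Psi(N)^{1-\delta})$ for almost every $x$.
\end{enumerate}
Both statements remain true if only targets of concentric balls are considered.
\end{thm}

Chaika and Constantine showed that all divergent targets of balls are strong Borel--Cantelli when $T$ satisfies the Keane condition and has \emph{constant type}, meaning $\inf_nne_T(n)>0$. The class in (2) is strictly larger than theirs, and the class in (1) is larger still (Remark \ref{rem:strict}).

\subsection{Related results in this and other settings}

Chaika \cite{chaika} proved that, for each non-increasing sequence of radii with divergent sum, almost every IET hits the corresponding balls about every center. He also showed that almost every IET fails for some such sequence. Boshernitzan and Chaika \cite{BC} proved that $\liminf n|T^nx-y|=0$ for almost every pair $(x,y)$ whenever $T$ is ergodic. Logarithm laws and a homogeneous Khinchin theorem are in \cite{KM,march}. We know of no earlier necessary and sufficient condition for a general IET.

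For toral translations, the analogue of Kurzweil's characterization is in \cite{kurz,fayad}. Kim and Neckrasov \cite{KN} recently extended the Fuchs--Kim law to all dimensions, for dyadically regular radii. Their criterion is a single series. Error terms of square root size are classical when one averages over $\alpha$ \cite{schmidt} or when the map is expanding \cite{philipp}.

Several ideas below have earlier sources. Counting exits from a sequence of sets, instead of visits, goes back to Barndorff-Nielsen \cite{BN}. The condition $L(S)<\infty$ resembles the non-ergodicity criterion of Masur and Smillie \cite{MS}. Lemma \ref{lem:barrier} is a variant of Sonin's barrier theorem for martingales with boundedly many values \cite{sonin}; we give a direct proof. In Section \ref{sec:count}, $e_T$ plays a role similar to that of the systole in Trevi\~no's ergodicity criterion \cite{trevino}.

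\subsection{Outline of paper}

Theorems \ref{thm:law}, \ref{thm:count} and \ref{thm:all} are proved in Sections \ref{sec:law}, \ref{sec:count} and \ref{sec:all}, which can be read independently. The appendix collects the elementary facts about codings that we use.

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

\subsection{Setup and an outline of the proof}\label{sec:setup}

A \emph{tower} with base $I$ and height $h$ is a disjoint union of half-open intervals $I,TI,\dots,T^{h-1}I$, its \emph{levels}, on each of which $T$ is a translation. Its \emph{width} is $|I|$ and its \emph{exit} is $T^hI$. Its \emph{columns} are the sets $\{x,\dots,T^{h-1}x\}$ with $x\in I$.

\emph{Stage} $t$ of the induction \cite{rauzy,veech82} is a partition of $[0,1)$ into at most $d$ labelled towers whose bases partition an interval $J_t=[0,\ell_t)$. The exits then partition $J_t$ as well, and the heights are the return times to $J_t$. At stage $0$ we have $\ell_0=1$, and the towers are the exchanged intervals, with height $1$ and labels $-d+1,\dots,0$. We write $h_j$ for the height of the tower labelled $j$.

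\emph{Step} $k$ leads from stage $k-1$ to stage $k$. Let $a_k$ label the tower with the rightmost base and $b_k$ the tower with the rightmost exit. These differ, since $T$ has no periodic points. Let $w_k$ be the smaller of their widths, and put
\[\ell_k=\ell_{k-1}-w_k,\qquad\Delta_k=[\ell_k,\ell_{k-1}),\qquad R_k=\bigcup_{-h_{b_k}\le j<h_{a_k}}T^j\Delta_k.\]
The set $R_k$ is cut out of the towers $a_k$ and $b_k$ and becomes the tower labelled $k$. Whatever remains of these two towers keeps its label. At least one of them is used up, so the number of towers does not increase.

For $s\in\Delta_k$ let $\cC(s)$ be the column of $R_k$ through $s$. It is the union of two columns of stage $k-1$: the \emph{lower part} $\{T^js:-h_{b_k}\le j<0\}$ and the \emph{upper part} $\{T^js:0\le j<h_{a_k}\}$. The \emph{short part} is the one with $q_k$ points, the upper one in case of a tie. All other columns are unchanged by the step. Hence every column lies inside a column of each later stage.

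We have $\ell_t\to0$. Otherwise the heights would be bounded, by minimality. But their sum grows at every step that preserves the number of towers.

For $s>0$ let $q(s)$ be the least $|j|$ with $T^js<s$, and let $\nu(s)=\#\{n:s\in B_n\}$. Then $q=q_k$ on $\Delta_k$, so the terms of \eqref{eq:series} are
\begin{equation}\label{eq:ck}
c_k:=\sum_{n=1}^{q_k}|B_n\cap\Delta_k|=\int_{\Delta_k}\min\{q(s),\nu(s)\}\,ds.
\end{equation}
Let $X_t(x)$ be the label of the tower containing $x$ at stage $t$. Then
\begin{equation}\label{eq:leak}
L(S)=\sum_{t\ge1}m\{X_{t-1}\in S,\ X_t\notin S\}.
\end{equation}

Replacing $T$ by $T^{-1}$ interchanges $a_k$ and $b_k$, and changes neither the $c_k$ nor the traps. It therefore suffices to prove that
\[W=\limsup_{n\to\infty}T^{n-1}B_n\]
is null if and only if $\sum_{k\notin S}c_k<\infty$ for some trap $S$.

One direction follows from the convergence Borel--Cantelli lemma. For the other, suppose that $W$ is null. We first show that the series converges once we discard a family of towers whose union is small. We then enlarge that family to a trap.

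\subsection{The convergence case}

\begin{lem}\label{lem:short}
Almost every point lies in a short part at infinitely many steps. In particular $\sum_kw_kq_k=\infty$.
\end{lem}

\begin{proof}
Fix $K$, and consider the points that lie in no short part at steps $K+1,\dots,t$. By induction on $t$, those in a given column of stage $t$ form a single column of stage $K$. Their total measure is thus at most $\ell_t\max_{j\le K}h_j$, which tends to $0$. The short parts of step $k$ have total measure $w_kq_k$, which gives the last claim.
\end{proof}

\begin{prop}\label{prop:conv}
If $\sum_{k\notin S}c_k<\infty$ for some trap $S$, then $m(W)=0$.
\end{prop}

\begin{proof}
At stage $t$ there are at most $d$ towers, and the one labelled $j\geq1$ has measure at most $\min\{\ell_t,w_j\}h_j$. Hence $m\{X_t\in S\}\to0$. By \eqref{eq:leak}, for almost every $x$ the sequence $X_t(x)$ leaves $S$ only finitely often. So it eventually stays outside $S$, and $x$ lies in only finitely many $R_k$ with $k\in S$.

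Define two subsets of $R_k$. The first is
\[Z_k=\{T^js:s\in\Delta_k,\ 0\le j<h_{a_k},\ \nu(s)-h_{b_k}\le j<\nu(s)\}.\]
The second, $Z_k'$, consists of the lowest $\min\{q_k,\nu(s)\}$ points of the short part of each $\cC(s)$. Both have measure at most $c_k$. Therefore almost every $x$ lies in only finitely many of the sets $Z_k\cup Z_k'$. Suppose that such an $x$ lies in $W$ and is not in the orbit of $0$.

Let $\tau_t$ be the number of points below $x$ in its column at stage $t$. When $x\in R_k$, let $s_k\in\Delta_k$ be the point with $x\in\cC(s_k)$, and call $k$ \emph{active} if $\tau_{k-1}<\nu(s_k)$.

Infinitely many steps are active. Indeed, let $x\in T^{n-1}B_n$, let $z=T^{-j}x$ be the smallest of $x,\dots,T^{-(n-1)}x$, and let $k$ be such that $z\in\Delta_k$. The points $z,\dots,T^jz$ avoid $J_k$, so $s_k=z$ and $\tau_{k-1}=j<n\le\nu(z)$. Since $z<r_n$, these $k$ are unbounded.

Suppose that $k$ is active and that the next step $k'$ with $x\in R_{k'}$ is not. As $\nu$ is non-increasing,
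\[\tau_k=\tau_{k'-1}\ge\nu(s_{k'})\ge\nu(s_k)>\tau_{k-1}.\]
Thus $x$ is in the upper part of $\cC(s_k)$ and $\tau_k=\tau_{k-1}+h_{b_k}$, which gives $x\in Z_k$. This happens only finitely often. So all large $k$ with $x\in R_k$ are active.

If $x$ lies in the short part at an active step $k$, then $x\in Z'_k$. Hence $x$ lies in only finitely many short parts. By Lemma \ref{lem:short}, such points form a null set.
\end{proof}

\subsection{Controlling the overlaps}

Put $G=\bigcup_{n\ge1}T^{n-1}B_n$.

\begin{prop}\label{prop:discard}
There is $S_0\subset\mathbb N$ such that
\[\sum_{k\notin S_0}c_k<\infty\qquad\text{and}\qquad m\Big(\bigcup_{k\in S_0}R_k\Big)\le192\,m(G).\]
\end{prop}

We use two standard facts. First, the union of all intervals in which a set $F$ has density at least $\theta$ has measure at most $2m(F)/\theta$. The same holds with orbit segments in place of intervals. These are the Hardy--Littlewood and ergodic maximal inequalities. Second,
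\begin{equation}\label{eq:overlap}
\text{if }\ \sum_{i<k}m(A_i\cap A_k)\le Km(A_k)\ \text{ for all $k$, then }\ \sum_km(A_k)\le1+2K.
\end{equation}
Indeed, every partial sum $f$ of $\sum\chi_{A_k}$ has $(\int f)^2\le\int f^2\le(1+2K)\int f$.

A target interval may cover only a sliver of $\Delta_k$. The first lemma lets us work with whole levels instead.

\begin{lem}\label{lem:round}
There are integers $0\le n_k\le q_k$ such that $\sum_k\max\{c_k-2w_kn_k,0\}<\infty$ and such that the set
\[F=\bigcup_k\bigcup_{0\le n<n_k}T^n\Delta_k\]
has measure at most $4m(G)$.
\end{lem}

\begin{proof}
For $j\ge0$ put $\rho_j=r_{2^j}$. Then $G\supset T^n[0,\rho_j)$ for $0\le n<2^j$. A positive integer is at most the sum of the powers of $2$ that do not exceed it, so \eqref{eq:ck} gives
\begin{equation}\label{eq:dyadic}
c_k\le\sum_{j:\,2^j\le q_k}2^j\,|\Delta_k\cap[0,\rho_j)|.
\end{equation}
Call a pair $(k,j)$ with $2^j\le q_k$ \emph{full} if at least half of the levels $T^n\Delta_k$, $0\le n<2^j$, are contained in $G$. Let $n_k$ be the largest $2^j$ for which $(k,j)$ is full, or $0$ if there is none. Full pairs contribute at most $2w_kn_k$ to \eqref{eq:dyadic}. Every point of $F$ lies in an orbit segment in which $G$ has density at least $1/2$, so $m(F)\le4m(G)$.

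If a pair $(k,j)$ is not full and contributes to \eqref{eq:dyadic}, then $\rho_j$ is interior to $\Delta_k$. So $j$ determines $k$. For these $j$ put $\delta_j=\rho_j-\ell_k$. It remains to prove that $\sum2^j\delta_j<\infty$.

Let $A_j\subset G$ be the union of the intervals $T^n[\ell_k,\rho_j)$ over those $0\le n<2^j$ for which $T^n\Delta_k\not\subset G$. Then $m(A_j)\ge2^{j-1}\delta_j$. For $i<j$, the set $A_i$ is a union of at most $2^i$ intervals. A level that meets one of them and is not contained in $G$ has one of their endpoints in its interior. At most $2^{i+1}$ levels of $R_k$ do so. Hence
\[\sum_{i<j}m(A_i\cap A_j)\le\sum_{i<j}2^{i+1}\delta_j\le4m(A_j),\]
and \eqref{eq:overlap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:discard}]
Take $n_k$ and $F$ from Lemma \ref{lem:round}, and let $S_0$ be the set of $k$ with $m(F\cap R_k)>m(R_k)/2$. For $k\in S_0$, the set $F$ has density at least $1/4$ in at least a third of the levels of $R_k$. Applying the two maximal inequalities in turn gives
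\[m\Big(\bigcup_{k\in S_0}R_k\Big)\le6\cdot8\,m(F)\le192\,m(G).\]
It remains to show that $\sum_{k\notin S_0}w_kn_k<\infty$.

For $s\in\Delta_k$ let $D(s)=\{T^ns:0\le n<n_k\}\subset F$. Call $s$ \emph{exposed} if $\cC(s)\not\subset F$. Let $A_k$ be the union of $D(s)$ over the exposed $s\in\Delta_k$. If $k\notin S_0$ then at least half of $\Delta_k$ is exposed, so $m(A_k)\ge w_kn_k/2$.

Fix $s\in\Delta_k$, and consider the exposed points $s'\in\Delta_i$, $i<k$, for which $D(s')$ meets $D(s)$. The column $\cC(s')$ meets the upper part of $\cC(s)$, so it lies in that part. It follows that $s'$ and the lower part of $\cC(s')$ lie in $D(s)$. Since $s'$ is exposed, $\cC(s')$ extends beyond $D(s)$. So its upper part contains $T^{n_k}s$.

Two distinct such points $s',s''$ therefore belong to different steps. If $s'$ belongs to the earlier step, then $\cC(s')$ meets the upper part of $\cC(s'')$, and so lies in it. The lower parts of all these columns are thus disjoint subsets of $D(s)$. Since $\#D(s')=n_i\le q_i\le h_{b_i}$, we get $\sum_{s'}\#D(s')\le\#D(s)$.

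Integrating over the exposed $s\in\Delta_k$ gives $\sum_{i<k}m(A_i\cap A_k)\le m(A_k)$. Now \eqref{eq:overlap} applies.
\end{proof}

\subsection{Abstract setting: a barrier lemma}

The next lemma exploits the bound on the number of towers. Values taken only on a null set are ignored.

\begin{lem}\label{lem:barrier}
Let $V_0,V_1,\dots$ be measurable functions from $[0,1)$ to $[0,1]$, each taking at most $d$ values. Suppose that $\sum\epsilon_t<\infty$ and that, for all $t\geq1$ and all smooth $\phi$,
\[\int(V_t-V_{t-1})^2\le\epsilon_t,\qquad\Big|\int\phi(V_t)-\int\phi(V_{t-1})\Big|\le(\|\phi'\|_\infty+\|\phi''\|_\infty)\epsilon_t.\]
Then there are sets $U_t$, each a union of level sets of $V_t$, such that
\[\{V_t\ge\tfrac23\}\subset U_t\subset\{V_t>\tfrac13\}\qquad\text{and}\qquad\sum_tm(U_t\triangle U_{t-1})<\infty.\]
\end{lem}

\begin{proof}
We prove the following by induction on $j\geq0$.

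\smallskip
\noindent\emph{Claim. For every interval $O=(\alpha,\beta)\subset(0,1)$ there are a constant $K$ and functions $g_t:[0,1]\to[0,1]$, equal to $0$ on $[0,\alpha]$ and to $1$ on $[\beta,1]$, such that
\[\|g_t(V_t)-g_{t-1}(V_{t-1})\|_1\le K\epsilon_t\]
whenever $V_{t-1}$ and $V_t$ each take at most $j$ values in $O$.}
\smallskip

For $j=0$ take $g_t=\chi_{[\beta,1]}$. The difference vanishes unless $|V_t-V_{t-1}|\ge|O|$, so Chebyshev's inequality applies.

Let $j\ge1$. Divide $O$ into five equal parts. Let $O^1$ and $O^2$ be the interiors of the second and fourth parts, and let $Q$ be the union of the middle three. Choose smooth $\phi_1,\phi_2\ge0$, vanishing outside $O$, with $\phi_i=0$ on $O^i$ and $\phi_1+\phi_2=1$ on $Q$. Put
\[\mu^i_t=\int\phi_i(V_t),\qquad\mu_t=\mu_t^1+\mu_t^2,\qquad p_t^i=\mu_t^i/\mu_t,\]
with $p^i_t=1/2$ if $\mu_t=0$.

Suppose that $V_t$ takes at most $j$ values in $O$ and that $p^i_t>0$. Then it takes at most $j-1$ values in $O^i$. Indeed, either $\mu_t^i>0$ and it takes a value in $O\setminus O^i$, or $\mu_t=0$ and it takes none in $O^i$.

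Let $g^i_t$ be given by the claim for $j-1$ and $O^i$. Set $g_t=p^1_tg^1_t+p^2_tg^2_t$ and $Y^i_t=g^i_t(V_t)$. With $\eta=|p^1_t-p^1_{t-1}|$ and suitable $i',i''\in\{1,2\}$,
\[g_t(V_t)-g_{t-1}(V_{t-1})=\sum_{i=1,2}\min\{p^i_t,p^i_{t-1}\}(Y^i_t-Y^i_{t-1})+\eta\,(Y^{i'}_t-Y^{i''}_{t-1}).\]
The inductive hypothesis applies to each term of the sum that has a nonzero coefficient, so the sum has norm $O(\epsilon_t)$. The last difference vanishes where $V_t$ and $V_{t-1}$ lie outside $Q$ on the same side. Its norm is therefore at most $\mu_t+\mu_{t-1}+\epsilon_t/|Q|^2$. Finally,
\[\eta\max\{\mu_t,\mu_{t-1}\}\le\sum_{i=1,2}|\mu^i_t-\mu^i_{t-1}|=O(\epsilon_t).\]
The inequality is clear if $\mu_t\mu_{t-1}=0$. Otherwise it follows from the identity $\eta\mu_t\mu_{t-1}=|\mu^1_t\mu^2_{t-1}-\mu^1_{t-1}\mu^2_t|$. This proves the claim.

Apply the claim with $j=d$ and $O=(\frac13,\frac23)$, and put $U_t^\theta=\{g_t(V_t)>\theta\}$. Then
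\[\int_0^1\sum_tm(U_t^\theta\triangle U_{t-1}^\theta)\,d\theta=\sum_t\|g_t(V_t)-g_{t-1}(V_{t-1})\|_1<\infty,\]
so some $\theta\in(0,1)$ gives the required sets.
\end{proof}

\begin{prop}\label{prop:enlarge}
If $S_0\subset\mathbb N$ and $U=\bigcup_{k\in S_0}R_k$ has measure less than $1/3$, then $S_0$ is contained in a trap.
\end{prop}

\begin{proof}
Let $V_t(x)$ be the proportion of the stage $t$ column of $x$ that lies in $\bigcup_{k\in S_0,\,k\le t}R_k$. Then $V_0=0$ and $\int V_t\le m(U)$. Off $R_t$ we have $V_t=V_{t-1}$. On $R_t$, the function $V_t$ equals $1$ if $t\in S_0$, and it equals the average of $V_{t-1}$ over the column otherwise. By induction $V_t$ is constant on each tower of stage $t$.

For $t\in S_0$ put $\epsilon_t=\int(V_t-V_{t-1})=\|V_t-V_{t-1}\|_1$. These numbers sum to at most $m(U)$, because the other steps preserve $\int V_t$. For $t\notin S_0$ put
\[\epsilon_t=\int(V_t-V_{t-1})^2=\int V_{t-1}^2-\int V_t^2.\]
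These sum to at most $2m(U)$, because a step $t\in S_0$ raises $\int V_t^2$ by at most $2\epsilon_t$. The hypotheses of Lemma \ref{lem:barrier} hold. For $t\in S_0$ this is the mean value theorem. For $t\notin S_0$ it follows from Taylor's formula, since $\int\phi'(V_t)(V_{t-1}-V_t)=0$.

The resulting sets $U_t$ are unions of towers of stage $t$. Thus $m(U_t\triangle TU_t)\le\ell_t$, and $\chi_{U_t}$ converges in $L^1$ to the indicator of an invariant set. As $m(U_t)\le3m(U)<1$, ergodicity gives $m(U_t)\to0$.

Let $S=\{k\geq1:R_k\subset U_k\}$. Then $S\supset S_0$, and $w_kh_k\le m(U_k)\to0$ along $S$. Suppose that the label of $x$ changes from $j\in S$ to $k\notin S$. Then $x\in U_j\setminus U_k$, so $x\in U_{t-1}\setminus U_t$ for some $t\in(j,k]$. For a fixed $x$ these ranges of $t$ are disjoint. By \eqref{eq:leak}, $L(S)\le\sum_tm(U_{t-1}\setminus U_t)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
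In view of Proposition \ref{prop:conv}, we assume that $m(W)=0$ and look for a trap. Replacing $r_n$ by $\min\{r_n,r_M\}$ changes only finitely many $c_k$. It replaces $G$ by
\[\{T^{n-1}s:n\ge1,\ s\in B_n\cap B_M\}.\]
As $M\to\infty$, these sets decrease to a subset of the union of $W$ and the orbit of $0$. We may therefore assume that $m(G)<1/600$. Propositions \ref{prop:discard} and \ref{prop:enlarge} now give a trap $S\supset S_0$ with $\sum_{k\notin S}c_k<\infty$.
\end{proof}

\subsection{The role of traps}

\begin{rem}\label{rem:rotation}
For $T=R_\alpha$ we have $q(s)=\min\{j\geq1:\|j\alpha\|\le s\}$. So
\[\sum_kc_k=\sum_n\min\Big\{r_n,\min_{1\le j<n}\|j\alpha\|\Big\},\]
which converges together with the Fuchs--Kim series.

There are two towers at stage $k$, and tower $k$ is the taller. If $w_kh_k<1/2$ it is also the narrower, so $w_{k+1}=w_k$ and $h_{k+1}=h_k+q_{k+1}$. Hence every maximal run $k_0,\dots,k_1$ of consecutive elements of a trap $S$ is finite, and for large $k_0$
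\[\sum_{k=k_0}^{k_1}c_k\le\sum_{k=k_0}^{k_1}w_kq_k\le w_{k_1+1}h_{k_1}.\]
The right side is a term of $L(S)$, so $\sum_{k\in S}c_k<\infty$. Theorem \ref{thm:law} thus contains the Fuchs--Kim theorem.
\end{rem}

\begin{prop}\label{prop:needed}
For almost every IET with permutation $(4321)$ there is a target $[0,r_n)$ that is not hit, although $\sum_kc_k=\infty$.
\end{prop}

\begin{proof}
We write $q_T$ for the function $q$ of $T$. Fix $r<1/2$ and an irrational $\theta\in(0,1)$. Let $T_0$ have the given permutation and lengths $(r,1-2r,\theta r,(1-\theta)r)$. It interchanges $[0,r)$ and $[1-r,1)$, and $T_0^2$ is an irrational rotation of $[0,r)$. Lemma \ref{lem:short}, applied to this rotation, gives $M$ with $\int_0^r\min\{q_{T_0},M\}>1$. As $T'\to T_0$, each power of $T'$ converges almost everywhere to that of $T_0$. So all $T'$ in a neighborhood $\mathcal O_r$ of $T_0$ satisfy
\[\int_0^r\min\{q_{T'},M\}>1,\qquad m\Big(\bigcup_{j=0}^M(T')^j[0,r)\Big)<3r.\]

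Fix a loop of the Rauzy diagram at $(4321)$ whose matrix is positive. Just after this loop, all heights are within a fixed factor $\kappa$ of each other. Rauzy--Veech renormalization is conservative and ergodic \cite{veech82}. So almost every $T$ has infinitely many stages $t$ that end this loop and at which the rescaled return map to $J_t$ lies in $\mathcal O_r$. The least height $h$ at such a stage satisfies $1/\kappa\le h\ell_t\le1$. With $\rho=r\ell_t$ and $n=Mh$ we obtain
\[\int_0^\rho\min\{q_T,n\}\ge\frac1\kappa,\qquad m\Big(\bigcup_{j=0}^nT^{-j}[0,\rho)\Big)=m\Big(\bigcup_{j=0}^nT^j[0,\rho)\Big)\le3\kappa r.\]

Taking $r=2^{-i}$ gives such pairs $(\rho_i,n_i)$ with $\rho_i\downarrow0$ and $n_i\uparrow\infty$. Put $r_n=\rho_i$ for $n_{i-1}<n\le n_i$. By the second estimate this target is not hit. By the first, $\int_0^{\rho_i}\min\{q_T,\nu\}\ge1/\kappa$ for all $i$, so $\sum c_k=\infty$.
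\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

In this section $T$ is minimal and $e=e_T$. Let $\E_n$ be conditional expectation with respect to $\cP_n$, where $\cP_0$ is the trivial partition. Write $\osc g=\sup g-\inf g$. We split $f_n=\chi_{B_n}\circ T^n$ as
\[f_n=\bar f_n+\xi_n,\qquad\bar f_n=\E_nf_n,\]
and estimate the two resulting sums separately.

\subsection{Estimate on $\sum\bar f_n$}

The main step shows that an almost invariant function cannot oscillate much on $\cP_n$ unless its $n$th martingale difference is large.

\begin{lem}\label{lem:poincare}
Let $g$ be bounded and $n\ge1$. Put $\gamma=\|g-g\circ T\|_1$ and $\delta=\|\E_ng-\E_{n-1}g\|_2^2$. Then
\[\osc(\E_ng)\le\frac{18d\gamma}{e(n)}+10\sqrt{\frac{d\delta}{e(n)}}.\]
\end{lem}

\begin{proof}
Let $u=\E_ng$, $v=\E_{n-1}g$ and $D=v-v\circ T$. The function $D$ is constant on the atoms of $\cP_n$, so $\langle u,D\rangle=\langle g,D\rangle=\langle g-g\circ T^{-1},v\rangle$. Hence
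\[\tfrac12\|D\|_2^2=\langle v,D\rangle=\langle g-g\circ T^{-1},v\rangle-\langle u-v,D\rangle\le\gamma\osc v+\sqrt\delta\,\|D\|_2.\]
It follows that $\|D\|_2^2\le4\gamma\osc v+4\delta$.

Form the Rauzy graph. Its vertices are the atoms of $\cP_{n-1}$, and each $A\in\cP_n$ is an edge from the vertex containing $A$ to the vertex containing $TA$. The graph is connected by minimality, so $\osc v\le\sum_{A\in\cP_n}|D(A)|$.

Suppose that both $A$ and $TA$ are themselves atoms of $\cP_{n-1}$. Then $|A|\,D(A)=\int_A(g-g\circ T)$, so these edges contribute at most $\gamma/e(n)$ in total. Both $\cP_n$ and $T\cP_n$ refine $\cP_{n-1}$ and have at most $d-1$ more atoms. So there are at most $4d$ other edges, and the Cauchy--Schwarz inequality gives
\[\osc v\le\frac\gamma{e(n)}+\sqrt{\frac{4d}{e(n)}}\,\|D\|_2\le\frac\gamma{e(n)}+4\sqrt{\frac{d\gamma\osc v}{e(n)}}+4\sqrt{\frac{d\delta}{e(n)}}.\]
The middle term on the right is at most $\frac12\osc v+8d\gamma/e(n)$. Since $\|u-v\|_\infty\le\sqrt{\delta/e(n)}$, the lemma follows.
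\end{proof}

\begin{prop}\label{prop:main part}
Let $Q=\sum_{n\le N}|B_n|^2/e(n)$. Then $\Var\big(\sum_{n\le N}\bar f_n\big)\le CdQ$ for an absolute constant $C$.
\end{prop}

\begin{proof}
Denote this variance by $V$. Put $g_n=\sum_{j=n}^Nf_j$ and $\delta_n=\|\E_ng_n-\E_{n-1}g_n\|_2^2$. We have $(\E_n-\E_{n-1})\sum_j\bar f_j=(\E_n-\E_{n-1})g_n$, so $V=\sum_{n\le N}\delta_n$ by orthogonality. On the other hand, expanding the variance gives
\[V\le2\sum_n\Cov\Big(\bar f_n,\sum_{j=n}^N\bar f_j\Big)=2\sum_n\Cov(\bar f_n,\E_ng_n)\le2\sum_n|B_n|\osc(\E_ng_n).\]
Because the $B_n$ are nested,
\[\|g_n-g_n\circ T\|_1\le|B_n|+\sum_{n<j\le N}m(B_{j-1}\setminus B_j)+|B_N|=2|B_n|.\]
Lemma \ref{lem:poincare} and Cauchy--Schwarz now give $V\le72dQ+20\sqrt{dQV}$, which implies the result.
\end{proof}

\subsection{Controlling the remainders}

\begin{prop}\label{prop:remainder}
$\big\|\sum_{n\le N}\xi_n\big\|_2^2\le Cd\,\Phi(N)$ for an absolute constant $C$.
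\end{prop}

\begin{proof}
We have $\|\xi_n\|_2^2\le|B_n|$, and $\langle\xi_l,\xi_n\rangle=\langle f_l,\xi_n\rangle$ for $l<n$. The function $\xi_n$ has mean zero on each atom of $\cP_n$. On such an atom $f_l$ is almost everywhere constant, unless the atom contains $T^{-l}z$ for an endpoint $z<1$ of $B_l$.

We treat the left endpoints $z_l$; the right endpoints are handled identically. Let $A_{l,n}$ be the atom of $\cP_n$ that contains $T^{-l}z_l$. Since $\xi_n\le f_n$, it suffices to bound the sum of
\[I(l,n)=\int_{A_{l,n}}f_lf_n\]
over $l<n\le N$. Let $p(l,n)$ be the least period of the word of $A_{l,n}$ (see the appendix). We divide the pairs into three cases.

\smallskip
\emph{Case 1: $n\le2l$.} By Lemma \ref{lem:sep}, the points $T^lx,\dots,T^{2l}x$ are $e(2l)$-separated. If the first lies in $B_l$, then at most $|B_l|/e(2l)$ of the others do. So each $l$ contributes at most $|B_l|^2/e(2l)$.

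\smallskip
\emph{Case 2: $n>2l$ and $p(l,n)\le l$.} Fix $l$, let $n^*$ be the largest $n$ in this case, and put $p=p(l,n^*)$. As $p$ is a least period, the $p$ cyclic shifts of the first $p$ letters are distinct.

Fix $x$. The $n\in(2l,n^*]$ with $x\in A_{l,n}$ form an initial range. For these $n$, the letters of $x$ at times $n-p,\dots,n-1$ form the cyclic shift determined by $n\bmod p$. This has two consequences. First, $T^nx-T^{n-p}x$ does not depend on $n$, and its absolute value is at least $e(2l)$ by Lemma \ref{lem:sep}. Second, two of the points $T^nx$ can lie in the same atom of $T^p\cP_p$ only if their indices are congruent modulo $p$.

So the points in any one atom of $T^p\cP_p$ are $e(2l)$-separated. The interval $B_l$ meets at most $2+|B_l|/e(2l)$ of these atoms. It therefore contains at most $2+2|B_l|/e(2l)$ of the points. Integrating over $x\in T^{-l}B_l$, we see that $l$ contributes at most $2|B_l|+2|B_l|^2/e(2l)$.

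\smallskip
\emph{Case 3: $n>2l$ and $p(l,n)>l$.} Let $M\le N$ be a power of $2$, and consider the pairs in this case with $M\le n<2M$. For each $l$ that occurs, let $p_l$ be the least of the corresponding $p(l,n)$. Then $l<M$ and $l<p_l<2M$.

We have $I(l,n)\le m(T^nA_{l,n}\cap B_M)$. Suppose that $T^nA_{l,n}$ meets $T^{n'}A_{l,n'}$, where $n<n'$. Then the word of $A_{l,n}$ is both a prefix and a suffix of the word of $A_{l,n'}$. So $n'-n$ is a period of the latter, and $n'-n\ge p_l$. Each point thus lies in at most $1+M/p_l\le3M/p_l$ of the sets $T^nA_{l,n}$. The pairs under consideration contribute at most
\[3M|B_M|\sum_l\frac1{p_l}.\]
The indices with $p_l>M/4$ add at most $4$ to this last sum. By Lemma \ref{lem:periods}, the other $p_l$ take at most $d-1$ values. Each value $p$ is taken fewer than $p$ times, because $l<p_l$. Hence $\sum_l1/p_l\le d+3$. Finally, $\sum_MM|B_M|\le2\Psi(N)$.
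\end{proof}

\subsection{Almost everywhere statements}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Propositions \ref{prop:main part} and \ref{prop:remainder} give \eqref{eq:var}. Write $v_n$ for the $n$th term of $\Phi$.

(1) Apply \eqref{eq:var} to the target $(B_{M+n})_{n\geq1}$. Since $T$ preserves $m$ and $e$ is non-increasing, we get $\Var(H_N-H_M)\le Cd\sum_{M<n\le N}v_n$ for all $0\le M<N$. The G\'al--Koksma lemma \cite[Lemma 1.5]{harman} says that such bounds, for functions $f_n\ge0$ with $\int f_n\le\min\{1,v_n\}$ and $\sum v_n=\infty$, imply
\[\sum_{n\le N}\Big(f_n-\int f_n\Big)=O\big(\Phi(N)^{1/2}\log^{3/2+\epsilon}\Phi(N)\big)\]
almost everywhere.

(2) The series $\sum|B_n|/\Psi(n)^2$ always converges, so $\sum v_n/\Psi(n)^2<\infty$. Fix $\theta>1$, and let $N_j$ be the least integer with $\Psi(N_j)\ge\theta^j$. Then $\Psi(N_j)\le\theta^j+1$, and
\[\sum_j\theta^{-2j}\Phi(N_j)=\sum_nv_n\sum_{j:\,N_j\ge n}\theta^{-2j}\le C_\theta\sum_n\frac{v_n}{\Psi(n)^2}<\infty.\]
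So $H_{N_j}/\Psi(N_j)\to1$ almost everywhere. Since $H_N$ is monotone, the limit points of $H_N/\Psi(N)$ lie in $[\theta^{-1},\theta]$. Now let $\theta\to1$.

(3) Let $a\in\bigcap_n\overline{B_n}$. The hypothesis holds for the parts of the $B_n$ on one side of $a$, say the right side. Let $r_n$ be their lengths. The intervals $(a,a+\min\{r_n,e(2n)\})$ then form a divergent target, and (2) applies to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:khinchin}]
A Khinchin target has $\Psi(n)\ge n|B_n|\log n$. So part (1) follows from Theorem \ref{thm:count}(2).

For part (2), put $Y_j=1/(2^je(2^j))$. We claim that, in both settings, almost every $T$ satisfies
\begin{equation}\label{eq:typical}
\sum_{j\le J}Y_j=O(J\log^3J).
\end{equation}
Almost every $T$ is also minimal \cite{keane,KMS}.

We follow an argument of Boshernitzan \cite{bosh}. Fix a translation surface and a segment, and mark the endpoints of the segment. Let $\Theta_L$ be the set of directions that have no saddle connection, make an angle of at least $1/L$ with the segment, and have all return times at most $L$. These sets exhaust almost all directions.

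In such a direction, an atom of $\cP_n$ sweeps out a strip during $n$ returns. Each side of the strip contains a singular or marked point. So if $e(n)<\epsilon/n$, some saddle connection $v$ with $|v|=O_L(n)$ makes an angle $O_L(\epsilon/(n|v|))$ with the flow. There are $O(R^2)$ saddle connections of length at most $R$ \cite{masur90}, so $\sum_{|v|\le R}|v|^{-1}=O(R)$. Hence the directions in $\Theta_L$ with $Y_j>y$ have measure $O_L(1/y)$.

It follows that almost everywhere $Y_j\le j^2$ for large $j$, and that $\int_{\Theta_L}\min\{Y_j,j^2\}=O_L(\log j)$. So $\sum_{j\ge2}Y_j/(j\log^3j)$ converges almost everywhere, which gives \eqref{eq:typical}.

Now let $\pi$ be irreducible and $\lambda$ a length vector. Masur's suspension \cite{masur82} of $(\pi,\lambda)$ has return maps with lengths $\lambda+s\tau$ in the directions near the vertical, where $s$ is small and $\tau_i=\pi(i)-i$. These parallel lines fill the simplex, so \eqref{eq:typical} holds for almost every $\lambda$ by Fubini's theorem.

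Assume \eqref{eq:typical} and fix a Khinchin target. Put $\phi_j=2^j|B_{2^j}|$ and $J=\lfloor\log_2N\rfloor$. The $\phi_j$ are non-increasing, so partial summation gives
\[\sum_{n\le N}\frac{|B_n|^2}{e(2n)}\le4\sum_{j=0}^J\phi_j^2Y_{j+2}=O\Big(\sum_{j=0}^J\phi_j^2\log^3(j+2)\Big).\]
Also $\sum_{j\le J}\phi_j\le2\Psi(N)$. Hence $\phi_j\le\min\{1,2\Psi(N)/(j+1)\}$ for $j\le J$, and so $\phi_j\log^3(j+2)=O(\log^3\Psi(N))$. Therefore $\Phi(N)=O(\Psi(N)\log^3\Psi(N))$, and Theorem \ref{thm:count}(1) finishes the proof.
\end{proof}

\begin{rem}\label{rem:compare}
In \cite[Theorem 2.3]{CC} one has integers $n_i\ge2n_{i-1}$ with $n_ie(n_i)$ bounded below. The series \eqref{eq:dio} is then at most a constant times $\sum a_i/i^2$, where $a_i=n_i/n_{i-1}$. Conditions (1) and (3) of that theorem say that $a_i\le i^{4/3}$ for large $i$ and that $\sum_{a_i>\sqrt i}i^{-2/3}\log i<\infty$. Together they make $\sum a_i/i^2$ converge.
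\end{rem}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

For an interval $J$ and real $t>0$, put
\[\Gamma(J,t)=m\Big(\bigcup_{0\le j<t}T^{-j}J\Big)=m\Big(\bigcup_{0\le j<t}T^jJ\Big).\]
For an integer $n$ we have $\Gamma(J,n)=\int_J\min\{\tau_J,n\}$, where $\tau_J$ is the return time to $J$. The next lemma moves a sequence of bad intervals to a common center.

\begin{lem}\label{lem:baire}
Let $T$ be minimal and let $I_k$ be intervals with $|I_k|\to0$. There is $a\in(0,1)$ such that, for infinitely many $k$, we have $\Gamma(B(a,|I_k|/8),t)\le\Gamma(I_k,t)$ for all $t$.
\end{lem}

\begin{proof}
Let $O_k$ be the set of $a$ for which the closure of $B(a,|I_k|/8)$ lies in the interior of some $T^jI_k$. This set is open, and its points satisfy the inequality. By Baire's theorem it is enough to show that any open interval $O$ meets $O_k$ for all large $k$.

By minimality, $[0,1)$ can be cut into finitely many intervals, each of which is translated into $O$ by some power of $T$. For large $k$, one of them contains half of $I_k$. The center of the image of that half lies in $O\cap O_k$.
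\end{proof}

\subsection{Hitting every target}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Assume the stated condition and take a divergent target. After shrinking it we may suppose that $B_n=(a,a+r_n)$; the mirror image is treated in the same way. For large $j$ put
\[n_j=\min\big\{\#\{n:r_n\ge2^{-j}\},\ \lfloor c2^j\rfloor\big\}.\]
Then $\sum n_j2^{-j}=\infty$. Choose a set $P_j\subset(a,a+2^{-j})$ of measure $c2^{-j}$ whose points take time at least $c2^j$ to return to that interval. The set $A_j=\bigcup_{n=1}^{n_j}T^{-n}P_j$ has measure $cn_j2^{-j}$.

Visits of an orbit to $P_i$ are at least $c2^i$ apart. So an orbit segment with $n_j$ points meets $A_i$ at most $n_i(1+n_j/(c2^i))$ times. For $i<j$, integration over $P_j$ gives
\[m(A_i\cap A_j)\le2^{i-j}m(A_i)+c^{-2}m(A_i)m(A_j).\]
By the second moment form of the Borel--Cantelli lemma \cite[Lemma 2.3]{harman}, $\limsup A_j$ has positive measure. On this set $H_N\to\infty$. By ergodicity the target is hit.

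Conversely, suppose first that there is an invariant set $A$ with $0<m(A)<1$. At a density point $a$ of its complement, choose $\rho_i\downarrow0$ with $m(A\cap B(a,\rho_i))\le2^{-i}\rho_i$. Use the ball $B(a,\rho_i)$ for $\lceil1/\rho_i\rceil$ consecutive times. This target is divergent, but $\int_AH_N$ is bounded.

Suppose next that $T$ is ergodic and that no $c$ works. Then there are $\epsilon_k\to0$ and intervals $I_k$ with $m\{\tau_{I_k}\ge\epsilon_k/|I_k|\}<\epsilon_k|I_k|$. Necessarily $|I_k|\to0$. With $n_k=\lceil1/|I_k|\rceil$ we have $\Gamma(I_k,n_k)\le3\epsilon_k$. Apply Lemma \ref{lem:baire}, and pass to a subsequence along which the balls decrease, $\sum\epsilon_k<\infty$ and $n_k\ge2n_{k-1}$. Use the $k$th ball at the times $n_{k-1}\le n<n_k$. Each such range adds at least $1/8$ to $\Psi$, but almost every orbit visits the target in only finitely many of the ranges.
\end{proof}

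\subsection{Counting for every target}

The following estimate plays the part of the quantitative Boshernitzan criterion in \cite{CC}. It needs no lower bound on $e_T$.

\begin{prop}\label{prop:disc}
Suppose that $T$ satisfies the condition in Theorem \ref{thm:all}(2), with $C_0\geq1$. There are $C$ and $\sigma\in(0,1)$ such that, for all half-open intervals $J$ and all $x$ and $n$,
\[\Big|\sum_{j=0}^{n-1}\chi_J(T^jx)-n|J|\Big|\le C(1+n|J|)^{1-\sigma}.\]
\end{prop}

\begin{proof}
\emph{Step 1:} We bound the number of visits to $J$ in time $1/|J|$. Let $h_1\le\dots\le h_D$, where $D\le d+2$, be the heights of the return towers over $J$. Put $K=2C_0(d+3)$. Consider an orbit segment with $n\le1/|J|$ points that consists of complete passages through the towers $1,\dots,i$.

We claim that $n\le Kh_i$. Otherwise these towers have total measure at most $h_i|J|\le1/2$. They have at most $Dh_i$ levels, so their complement contains an interval of length $1/(2(d+3)h_i)$. The segment misses this interval, which contradicts the hypothesis.

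So the segment passes through tower $i$ at most $K$ times. By induction on $i$, it consists of at most $(K+1)^i-1$ passages. Hence no orbit segment with at most $1/|J|$ points visits $J$ more than $(K+1)^{d+2}$ times.

\smallskip
\emph{Step 2:} We use Doeblin's contraction argument. Put $s_n=\sum_{j=0}^{n-1}(\chi_J-|J|)\circ T^j$ and $\omega(n)=\max_{k\le n}\osc s_k$. Since $s_n$ has mean zero, $|s_n|\le\omega(n)$.

The function $s_n$ is constant on each piece of a partition into at most $(d+2)n$ intervals. The pieces of length at least $1/(2(d+2)n)$ cover at least half of $[0,1)$. An orbit segment with $k\ge Kn$ points visits each such piece $I$ at least $k|I|/(4C_0)$ times. With $\eta=1/(8C_0)$, it follows that
\[\osc\sum_{j=0}^{k-1}s_n\circ T^j\le(1-\eta)k\,\omega(n).\]
This sum equals $\sum_{i=0}^{n-1}s_k\circ T^i$, and $|s_k\circ T^i-s_k|=|s_i\circ T^k-s_i|\le\omega(n)$. Therefore
\[\osc s_k\le\big((1-\eta)k/n+2\big)\omega(n).\]
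For $k<Kn$, subadditivity gives $\osc s_k\le(K+1)\omega(n)$. So for a large integer $R$, depending only on $C_0$ and $d$, we have $\omega(Rn)\le(1-\eta/2)R\,\omega(n)$ for all $n$. Iterate this from $n=\lfloor1/|J|\rfloor$, where $\omega$ is bounded by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
Assume the stated condition. Changing null sets, we may take the $B_n$ half-open. Let $\nu(z)=\#\{n\le N:z\in B_n\}$. Proposition \ref{prop:disc} and concavity give
\begin{align*}
\Var(H_N)&\le2\int\sum_{l=1}^{\nu(z)}\sum_{n=l}^{\nu(z)}\big(\chi_{B_l}(T^{l-n}z)-|B_l|\big)\,dz\\
&\le2C\int\sum_{l=1}^{\nu(z)}(1+\nu(z)|B_l|)^{1-\sigma}dz\\
&\le2C(1+\Psi(N))^{1-\sigma}\int\nu(z)\,dz=2C(1+\Psi(N))^{1-\sigma}\Psi(N).
\end{align*}
Let $N_j$ be the least integer with $\Psi(N_j)\ge j^{4/\sigma}$. The set where $|H_{N_j}-\Psi(N_j)|>\Psi(N_j)^{1-\sigma/4}$ has measure $O(j^{-2})$. Also $\Psi(N_{j+1})-\Psi(N_j)=O(\Psi(N_j)^{1-\sigma/4})$. The Borel--Cantelli lemma and the monotonicity of $H_N$ give the asymptotic formula with $\delta=\sigma/4$.

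Conversely, suppose that every divergent target of concentric balls is strong Borel--Cantelli. By part (1), $T$ is ergodic. We claim that for some $M$,
\begin{equation}\label{eq:spread}
\Gamma(I,M/|I|)\ge3/4\qquad\text{for every interval }I.
\end{equation}
If not, there are $I_k$ and integers $n_k$ with $n_k|I_k|\to\infty$ and $\Gamma(I_k,n_k)<3/4$. Minimality forces $|I_k|\to0$. Apply Lemma \ref{lem:baire}, and pass to a subsequence along which the balls decrease and $n_{k-1}=o(n_k|I_k|)$. Use the $k$th ball at the times $n_{k-1}\le n<n_k$. On a set of measure at least $1/4$ we then have $H_{n_k-1}\le n_{k-1}=o(\Psi(n_k-1))$. This is a contradiction.

Now fix a half-open interval $J$ and consider the return towers over it. Let $n\ge M/|J|$ be an integer smaller than the largest height. Let $h$ be the least height exceeding $n$, and let $b$ be the total width of the towers of height at least $h$. The set $A=[0,1)\setminus\bigcup_{0\le j<n}T^jJ$ satisfies
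\[(h-n)b\le m(A)\le1/4,\qquad m(TA\setminus A)=b.\]
Its complement consists of at most $(d+2)n$ intervals, so $A$ contains an interval $I$ with $|I|\ge m(A)/((d+3)n)$. By \eqref{eq:spread},
\[\frac34\le\Gamma(I,M/|I|)\le m(A)+\frac{Mb}{|I|}\le\frac14+\frac{M(d+3)n}{h-n}.\]
Thus $h\le(2M(d+3)+1)n$. Start from $n=\lceil M/|J|\rceil$ and apply this at most $d+2$ times. All heights are then $O(1/|J|)$, uniformly in $J$, as required.
\end{proof}

\begin{rem}\label{rem:strict}
Let $\alpha$ be badly approximable. The return map of $R_\alpha$ to any interval $[0,\beta)$ satisfies the condition in (2), since inducing only shortens entrance times. It is not of constant type if $\beta\notin\mathbb Z\alpha+\mathbb Z$ and $\liminf n\|\beta+n\alpha\|=0$.

Next, view $(x,i)\mapsto(R_\alpha x,\,i+\chi_{[0,\beta)}(x))$, with $i\in\mathbb Z/2\mathbb Z$, as an IET. For $\beta\notin\mathbb Z\alpha+\mathbb Z$ it is ergodic \cite{veech69}. Its return times are at least those of $R_\alpha$, so it satisfies the condition in (1). For $\beta$ in the dense set $2\mathbb Z\alpha+2\mathbb Z$ it is not minimal, because the cocycle is then a coboundary with piecewise continuous transfer function. So each $C_0$ fails on an open dense set of $\beta$. For a residual set of $\beta$, therefore, every divergent target is hit but some divergent target is not strong Borel--Cantelli.
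\end{rem}

\appendix
\section{Partitions and words for IETs}

The following facts are standard; see \cite{keane}. An ergodic IET is minimal. If $T$ is minimal and $J$ is a half-open interval, then $[0,1)$ is the union of at most $d+2$ return towers over $J$. In particular, all points enter $J$ within a bounded time.

The atoms of $\cP_n$ are half-open intervals on which $T,\dots,T^n$ are translations. Their left endpoints are the points $T^{-j}\beta$, where $0\le j<n$ and $\beta$ is the left endpoint of an exchanged interval. Passing from $\cP_n$ to $\cP_{n+1}$ adds at most $d-1$ atoms.

The \emph{word} $w_0\dots w_{n-1}$ of an atom lists the exchanged intervals that it visits at times $0,\dots,n-1$. An integer $p\ge1$ is a \emph{period} of the word if $w_{i+p}=w_i$ whenever both letters exist. In the two lemmas below, $T$ is minimal.

\begin{lem}\label{lem:sep}
$|T^jx-x|\ge e_T(2j)$ for all $x$ and all $j\ge1$.
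\end{lem}

\begin{proof}
On the atom $A\in\cP_j$ containing $x$, the map $T^j$ is a translation by some $s\ne0$. If $|s|\ge|A|$ we are done. Otherwise an endpoint $z$ of $A$ is interior to $T^jA$. Then $z$ and $T^{-j}z=z-s$ are both left endpoints of atoms of $\cP_{2j}$.
\end{proof}

\begin{lem}\label{lem:periods}
For each $M$, at most $d-1$ integers $p\le M/4$ occur as the least period of a word of length at least $M$.
\end{lem}

\begin{proof}
Let $w$ be such a word, and put $L=\lfloor M/2\rfloor\ge2p$. Consider its subwords of length $L$ starting at positions $0,\dots,p$. The first and the last coincide. If each had only one extension to the right, some point would have a periodic itinerary. That point would be periodic, which is impossible. So one of these subwords has at least two extensions.

By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+p'$ with periods $p$ and $p'$ also has period $\gcd(p,p')$. Hence that subword has least period $p$. At most $d-1$ words of length $L$ have more than one extension, and the lemma follows.
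\end{proof}

\end{document}
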